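\documentclass{amsart}
\usepackage{amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Fact}[Th]{Fact}
\newtheorem{Facts}[Th]{Facts}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Nota}[Th]{Notation}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Vt}{V_{\mathrm{tr}}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Coefficients of the disturbing function]
{Algebraic independence of the Fourier coefficients of the planetary disturbing function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
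We consider the Fourier coefficients of the inverse distance between two bodies on
Keplerian ellipses, as functions of the orbital elements. We prove that the coefficients
with respect to the mean anomalies are algebraically independent. None of them,
including the mutual potential of two Gauss rings, can be expressed by elliptic
integrals, quadratures and solutions of linear differential equations of order at most
nine. Poincar\'e reduced the coefficients with respect to the eccentric anomalies to
sixteen. We show that the exact number is fourteen, and that one quadratic relation
generates all relations among these fourteen. The proofs rest on the monodromy of a
family of open K3 surfaces.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Delta$ be the distance between two bodies moving on Keplerian ellipses with a
common focus. The principal part $1/\Delta$ of the disturbing function of the three-body
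problem has the expansions
$$
\frac1\Delta=\sum_{m,n\in\Z}E_{mn}\exp\ii(mu+nu')
=\sum_{m,n\in\Z}C_{mn}\exp\ii(m\ell+n\ell'),
$$
where $u,u'$ are the eccentric anomalies and $\ell=u-e\sin u$, $\ell'=u'-e'\sin u'$ are
the mean anomalies. The coefficients depend on seven elements: the semi-major axes
$a,a'$, the eccentricities $e,e'$, the mutual inclination $I$, and the arguments of the
pericentres $g,g'$ measured from the mutual node. They are analytic in the domain
\begin{equation}\label{domain}
0<e,e'<1,\qquad 0<a(1+e)<a'(1-e').
\end{equation}
Up to a factor depending on the masses, $C_{00}$ is the secular Hamiltonian, that is,
the mutual potential of two Gauss rings.

For coplanar circular orbits these are the Laplace coefficients, and recurrence
relations reduce them to two complete elliptic integrals. For general orbits there are
many series expansions; see \cite{LB} and its references. Gauss \cite{Gauss} carried out
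the average over one ring by elliptic integrals. The average over the second ring is
still done numerically or by series, and the lack of an analytic evaluation is pointed
out in \cite[footnote 1]{TTK}. Poincar\'e \cite{P1}, \cite{P2} treated the coefficients
as periods of double integrals, in order to count the distinct transcendental functions
among them. He reduced all the $E_{mn}$ linearly to at most sixteen, and found linear
differential equations for each $C_{mn}$. Such a reduction gives only upper bounds, and
it does not decide whether different $C_{mn}$ are related. We know of no later work that
settles these questions.

We determine all algebraic relations in each of the two families. The $C_{mn}$ satisfy
none: they are algebraically independent over the algebraic functions of
$a,a',e,e',\cos I,\cos g,\cos g'$ (Theorem \ref{mean}). In particular, they satisfy no
recurrence, linear or not. The $E_{mn}$ span a space of dimension exactly $14$. One of
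the two relations beyond Poincar\'e's comes from the linking number of the orbits, and
the other is its image under a sign change of one radius vector. All remaining relations
follow from a single quadratic one (Theorem \ref{ecc}). We also show that Gauss's
evaluation cannot be continued to the second ring: no $C_{mn}$ has a closed form in a
sense that allows elliptic integrals, Appell's functions, quadratures, and all
${}_pF_q$ with algebraic arguments (Theorem \ref{closed}).

The coefficients are integrals over a torus in an open K3 surface, whose homology has an
anti-invariant part of rank $16$. Our main tool (Theorem \ref{main}) says that the
monodromy orbit of the torus spans a subspace of rank $14$, on which the Zariski closure
of the monodromy contains $(\C^{10})^4\rtimes SO_{10}$. We obtain this from the six
cycles that vanish when the orbits become coplanar, and from four pairs of transvections.
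The monodromy acts in the same way on all the $C_{mn}$, so it cannot separate them by
itself. We separate them by the exponential factors in their integrals over the
vanishing cycles.

All statements concern functions of the seven elements. We make no claim about numerical
values, and special families of orbits can have more relations.

\section{Fourier coefficients and integral representations}
We begin by writing the coefficients as integrals on an algebraic torus.

\begin{Nota}
A prime always refers to the second orbit, and $k=(m,n)$ runs over $\Z^2$. We put
$$
e=\frac{2\beta}{1+\beta^2},\quad A=\frac{a}{1+\beta^2},\quad \kappa=\exp(\ii g),\quad
\nu=\sin^2\frac I2,\quad \mu=1-\nu,
$$
with $0<\beta<1$ for a real orbit, and $x=\exp(\ii u)$, $y=\exp(\ii u')$. The point
$b=(A,A',\beta,\beta',\kappa,\kappa',\nu)$ is allowed to vary in
$$
\mathcal P:=\{b\in\C^7\mid AA'\beta\beta'\kappa\kappa'(1-\beta^4)(1-\beta'^4)\neq0\}.
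$$
We write $K$ for the field of rational functions on $\mathcal P$, and $K^\flat$ for the
subfield of those that do not involve $\nu$.
\end{Nota}

The position of the first body in its plane, the conjugate position, and the radius
vector are
$$
z=A\kappa\frac{(x-\beta)^2}{x},\qquad z^*=\frac A\kappa\frac{(1-\beta x)^2}{x},\qquad
r=A\frac{(x-\beta)(1-\beta x)}{x}.
$$
Thus $\Delta^2$ is the Laurent polynomial
\begin{equation}\label{F}
F=F_0-\nu F_1,\qquad F_0:=(z-z')(z^*-z'^*),\quad F_1:=(z-z^*)(z'-z'^*).
\end{equation}
It involves only the monomials $x^my^n$ with $|m|+|n|\leq2$. The coefficients of
$x^{\pm2}$ and $y^{\pm2}$ are $A^2\beta^2$ and $A'^2\beta'^2$.

As in Levi-Civita's regularization, we write $z=p^2$, $z^*=q^2$, $r=pq$. The pair $(p,q)$
is defined up to sign. It runs over the conic
$$
Q(p,q)=Q_1p^2+Q_2pq+Q_3q^2:=
\frac{\beta\kappa^{-1}p^2+(1+\beta^2)pq+\beta\kappa q^2}{A(1-\beta^2)^2}=1,
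$$
which is an unramified double cover of the torus $x\in\C^\times$. The ratio
$t:=p/q=\kappa(x-\beta)/(1-\beta x)$ is a M\"obius function of $x$. The six coefficients
$Q_j,Q'_j$ are algebraically independent. Direct substitution gives
\begin{gather}
p\,dq-q\,dp=-A(1-\beta^2)\frac{dx}{x},\qquad
\frac e2\Bigl(x-\frac1x\Bigr)=\frac{1-\beta^2}{1+\beta^2}(Q_1z-Q_3z^*),\label{ident}\\
F=(r\pm r')^2-\mu(pq'\pm qp')^2-\nu(pp'\pm qq')^2.\label{squares}
\end{gather}
Since $d\ell=(r/a)\,du$, we have
\begin{equation}\label{integral}
E_k=\frac1{4\pi^2}\iint\frac{x^{-m}y^{-n}}{\Delta}\,du\,du',\qquad
C_k=\frac1{4\pi^2}\iint\frac{h_k}{\Delta}\,du\,du',
\end{equation}
where
$$
h_k:=\frac{rr'}{aa'}x^{-m}y^{-n}\exp\Omega_k,\qquad
\Omega_k:=\frac{me}{2}\Bigl(x-\frac1x\Bigr)+\frac{ne'}{2}\Bigl(y-\frac1y\Bigr).
$$
The function $h_k$ is single-valued and holomorphic on $\mathcal P\times(\C^\times)^2$.

A function is called holonomic if its partial derivatives span a finite-dimensional
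space over the rational functions.
\begin{Fact}[\cite{P1}, \cite{P2}]\label{holonomic}
Each $C_k$ is holonomic.
\end{Fact}
In modern terms, this holds because the algebraic de Rham cohomology twisted by
$F^{-1/2}\exp\Omega_k$ is finite-dimensional over $K$.

\section{Homology groups and local systems}
Let $Y$ be the blow-up of $\PP^1\times\PP^1$ at the four points of $\{0,\infty\}^2$. The
complement $\partial Y$ of $(\C^\times)^2$ is an anticanonical cycle of eight curves.
These are the strict transforms $L_1,\dots,L_4$ of $(x=\infty)$, $(y=\infty)$, $(x=0)$,
$(y=0)$, and the exceptional curves $D_j$ joining $L_j$ to $L_{j+1}$ (indices modulo
$4$). The divisor of $F$ is $\Sigma-2\partial Y$, where the curve $\Sigma$ is disjoint
from the $L_j$ and $\Sigma\cdot D_j=2$. Let $B\subset\mathcal P$ be the Zariski open set
where $\Sigma$ is smooth and meets each $D_j$ in two points. It is non-empty by Lemma
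\ref{branch}.

For $b\in B$, the double cover $X_b$ of $Y$ defined by $w^2=F$ is a K3 surface, with
holomorphic form
$$
\omega:=\frac{dx\wedge dy}{xyw}.
$$
The preimage $\partial X_b$ of $\partial Y$ consists of twelve smooth rational curves.
One curve $\tilde D_j$ lies over each $D_j$. Two disjoint curves $L_j^\pm$ lie over each
$L_j$; on them $w/r=\pm1$ for odd $j$, and $w/r'=\pm1$ for even $j$. Put
$U_b:=X_b-\partial X_b$, let $\iota$ be the involution $w\mapsto-w$, and set
$$
H:=H_2(U_b,\C)^-,
$$
where the superscript denotes the $(-1)$-eigenspace of $\iota$. These spaces form a local
system on $B$, with the intersection form $(\ ,\ )$. By the Gysin sequence, removing the
curve $(w=0)$ does not change the anti-invariant homology or cohomology.

Take a small torus around a point of $L_j^+\cap\tilde D_j$, oriented by
$d\arg x\wedge d\arg y$, and subtract its image under $\iota$. This gives a monodromy
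invariant class $\tau_j\in H$. Let $\tau$ be the span of $\tau_1,\dots,\tau_4$. Let
$V\subset H_2(X_b,\C)^-$ be the orthogonal complement of the four classes $L_j^+-L_j^-$.

\begin{Prop}\label{exact}
There is an exact sequence $0\to\tau\to H\to V\to0$, with $\dim\tau=4$ and $\dim V=12$.
\end{Prop}
\begin{proof}
The image of $H_2(U_b)$ in $H_2(X_b)$ is the orthogonal complement of the boundary
curves. Since $b_2(Y)=6$, we get $\dim V=22-6-4=12$. Since $H_3(X_b)=0$, the kernel is
$H^1(\partial X_b)$, and it is spanned by the tori around the crossing points. The two
tori on $L_j^+$ are homologous, so the anti-invariant part of the kernel is $\tau$. The
dual graph of $\partial X_b$ is connected, with $12$ vertices and $16$ edges, and its
quotient by $\iota$ is a circle. Hence $\dim\tau=5-1=4$.
\end{proof}

For $\gamma\in H$ and a holomorphic function $h$ on $\mathcal P\times(\C^\times)^2$, put
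$$
\langle h,\gamma\rangle:=-\frac1{8\pi^2}\int_\gamma h\,\omega,\qquad
C_k(\gamma):=\langle h_k,\gamma\rangle.
$$
These are germs of functions of $b$, and their analytic continuation along a loop is
given by the monodromy on $\gamma$. For disjoint real orbits, let $T^+$ be the torus
$|x|=|y|=1$, $w>0$, and put $T:=T^+-\iota T^+$. Then (\ref{integral}) reads
$E_k=\langle x^{-m}y^{-n},T\rangle$ and $C_k=C_k(T)$. We have
\begin{equation}\label{T}
(T,T)=0,\qquad T\notin\tau.
\end{equation}
Indeed, $T$ can be moved off itself by changing $|x|$ slightly, and
$\langle1,T\rangle=E_{00}>0$ while $\langle1,\tau_j\rangle=0$.

We identify $H_2(X_b)$ with $H^2(X_b)$. The period map is $b\mapsto[\omega_b]\in\PP(V)$.
Let $\Vt$ be the smallest subspace of $V$ that is defined over $\Q$ and contains
$\omega_b$ for all $b$ near the base point. Let $N$ be its orthogonal complement in $V$.

\begin{Facts}\label{hodge}
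\begin{enumerate}[{\rm(i)}]
\item {\rm(Local Torelli theorem, \cite{Huy})} A family of K3 surfaces with constant
period point is locally trivial.
\item {\rm(\cite{Huy}, \cite{Z})} The splitting $V=\Vt\oplus N$ is monodromy invariant,
and the monodromy on $N$ is finite. For very general $b$, the space $\Vt$ is the
transcendental part of $H^2(X_b)$. Its rational Hodge endomorphisms form a number field
$\mathbb E$ and remain Hodge for all nearby $b$. If $\mathbb E=\Q$, then the Hodge group
is $SO(\Vt)$.
\item {\rm(\cite{De}, \cite{An})} The identity component of the Zariski closure of the
monodromy on $\Vt$ is normal in this Hodge group. On a smooth algebraic variety over $B$
where this monodromy is finite, the period map is locally constant.
\end{enumerate}
\end{Facts}

\section{Vanishing cycles of coplanar orbits}
We now describe $X_b$ near a general point of the divisor $(\nu=0)$. Put
\begin{align*}
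R(t)&:=Q(t,1)-Q'(t,1)=R_1t^2+R_2t+R_3,\\
\tilde R(t)&:=Q(t,1)-Q'(t,-1)=R_1t^2+\tilde R_2t+R_3.
\end{align*}
Denote their roots by $t_1,t_2$ and $t_3,t_4$, and their discriminants by $d$ and
$\tilde d$. As quadratic polynomials in $1/A$, both $d$ and $\tilde d$ have simple roots,
because $Q(t,1)$ and $Q'(t,\pm1)$ have no common zero. They have no common root, because
$\tilde d-d=4Q_2Q_2'$ and $Q'$ is non-degenerate. Hence the field
$K^\flat(\sqrt d,\sqrt{\tilde d})$ has an automorphism $\sigma$ over $K^\flat$ that
changes the sign of $\sqrt d$ and fixes $\sqrt{\tilde d}$.

We define six points of $(\C^\times)^2$, and a value $\pi_j$ for each of them, by the
following table. A dot denotes $d/dt$.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|}\hline
\text{point}&\text{equations}&\pi_j\\ \hline
o_1,\ o_2&(p',q')=(p,q),\ t=t_j&(t_j^2-1)/(t_j\dot R(t_j))\\ \hline
o_3,\ o_4&(p',q')=(p,-q),\ t=t_j&(t_j^2-1)/(t_j\dot{\tilde R}(t_j))\\ \hline
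o_5&p=p'=0&1/R_3\\ \hline
o_6&q=q'=0&1/R_1\\ \hline
\end{array}
$$
The automorphism $\sigma$ exchanges $o_1$ and $o_2$, and fixes the other four points.

\begin{Prop}\label{vanishing}
At a general point of $(\nu=0)$, the curve $\Sigma$ is transversal to $\partial Y$, and
its singular points are ordinary nodes at $o_1,\dots,o_6$. They are smoothed for small
$\nu\neq0$, with vanishing cycles $\delta_1,\dots,\delta_6\in H$ satisfying
$(\delta_j,\delta_j)=-2$ and $(\delta_j,\delta_l)=0$ for $j\neq l$. For suitable
orientations,
\begin{equation}\label{leading}
\langle h,\delta_j\rangle=c\sqrt\nu\,\bigl(h(o_j)\pi_j+O(\nu)\bigr),
\end{equation}
where the bracket is holomorphic in $\nu$, and $c\in K^\flat-\{0\}$ does not depend on
$h$ or $j$. Moreover,
\begin{equation}\label{series}
C_k(\delta_j)=\exp\Omega_k(o_j)\cdot\sqrt\nu\sum_{l\geq0}c_{k,j,l}\,\nu^l,
\end{equation}
with coefficients $c_{k,j,l}$ algebraic over $K^\flat$.
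\end{Prop}
\begin{proof}
Transversality follows from Lemma \ref{branch} (ii). On the product of the two conics,
$$
F_0=(p-p')(p+p')(q-q')(q+q'),\qquad F_1=(p^2-q^2)(p'^2-q'^2).
$$
The critical values of $p^2$ and $q^2$ on $(Q=1)$ at which $dp$ or $dq$ vanishes are
non-zero multiples of $A$. So each factor of $F_0$ defines a smooth curve for general $A$.
These four curves meet in pairs exactly over the $o_j$, and $F_1(o_j)\neq0$.

The form $p\,dq-q\,dp$ takes the value $2$ on the tangent vector
$(-\partial_qQ,\partial_pQ)$. For a local factorization $F_0=\phi_1\phi_2$ into two
branches, let $J_j$ be the Jacobian of $(\phi_1,\phi_2)$ at $o_j$ with respect to this
vector and its primed analogue. Euler's identity gives, up to sign,
\begin{align*}
J_j&=4pq\,(\partial_qQ\,\partial_pQ'-\partial_pQ\,\partial_qQ')=-8pq\,\dot R(t_j),&
\sqrt{F_1(o_j)}&=p^2-q^2\quad(j=1,2),\\
J_5&=(q^2-q'^2)\cdot8Q_3Q_3'qq'=-8R_3qq',&\sqrt{F_1(o_5)}&=qq'.
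\end{align*}
The points $o_3,o_4$ are treated by changing the sign of $q'$, and $o_6$ by exchanging
$p,p'$ with $q,q'$. Thus each $o_j$ is an ordinary node, and
$\sqrt{F_1(o_j)}/J_j=\pm\pi_j/8$.

Near $o_j$, choose coordinates $s_1,s_2$, algebraic over $K^\flat(x,y)$, with
$F_0/F_1=s_1s_2$. Then
$$
\omega=\rho(s_1,s_2)\frac{ds_1\wedge ds_2}{\sqrt{s_1s_2-\nu}},
$$
where $\rho$ is algebraic and does not involve $\nu$. By (\ref{ident}), the value
$\rho(0,0)$ is $\pm\pi_j$ times a factor in $K^\flat$ independent of $j$. For $\nu>0$,
the cycle $\delta_j$ is the double cover of the disc $s_2=\overline{s_1}$,
$|s_1|^2\leq\nu$. The integral of $s_1^ls_2^{l'}ds_1\wedge ds_2/\sqrt{s_1s_2-\nu}$ over it
is zero for $l\neq l'$, and is a non-zero constant times $\nu^{l+1/2}$ for $l=l'$.
Integrating the Taylor series of $h\rho$ term by term gives (\ref{leading}) and
(\ref{series}).
\end{proof}

\begin{Lem}\label{pi}
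The $\C$-linear relations among $\pi_1,\dots,\pi_6$ are generated by
$\pi_1+\pi_2=\pi_3+\pi_4=\pi_5+\pi_6$.
\end{Lem}
\begin{proof}
These equalities follow from the residue theorem for $(t^2-1)\,dt/(tR(t))$ and
$(t^2-1)\,dt/(t\tilde R(t))$. We also have
$$
\pi_1-\pi_2=\pm\frac{R_2}{\sqrt d}(\pi_5-\pi_6),\qquad
\pi_3-\pi_4=\pm\frac{\tilde R_2}{\sqrt{\tilde d}}(\pi_5-\pi_6).
$$
The elements $1,\sqrt d,\sqrt{\tilde d}$ are linearly independent over $K^\flat$, and
$R_1/R_3$ is not constant. Hence $\pi_1-\pi_2$, $\pi_3-\pi_4$, $\pi_5$, $\pi_6$ are
linearly independent over $\C$.
\end{proof}

\begin{Lem}\label{exponent}
If $k\neq0$, then $\partial_A\bigl(\Omega_k(o_1)-\Omega_k(o_2)\bigr)\neq0$.
\end{Lem}
\begin{proof}
At $o_1$ and $o_2$, the vector $(z,r,z^*)=(z',r',z'^*)$ lies on the two planes
$Q_1z+Q_2r+Q_3z^*=1$ and $Q'_1z+Q'_2r+Q'_3z^*=1$. The difference of its two values is
therefore a non-zero multiple of $(Q_1,Q_2,Q_3)\times(Q'_1,Q'_2,Q'_3)$. Put
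$M=Q_1Q_3'+Q_3Q_1'$. By (\ref{ident}), $\Omega_k(o_1)-\Omega_k(o_2)$ is a non-zero
multiple of
$$
m\frac{1-\beta^2}{1+\beta^2}\,(Q_2M-2Q_1Q_3Q_2')
+n\frac{1-\beta'^2}{1+\beta'^2}\,(2Q_1'Q_3'Q_2-Q_2'M).
$$
The two brackets are non-zero, and are proportional to $A^{-2}$ and $A^{-1}$. So the
difference is not zero. It lies in $K^\flat(\sqrt d)$ and changes sign under $\sigma$.
Hence it is $\sqrt d$ times a non-zero element of $K^\flat$, and it ramifies as a
function of $A$.
\end{proof}

\section{Monodromy representation}
We fix a general base point in the domain (\ref{domain}) with small $\nu>0$, so that $T$
and $\delta_1,\dots,\delta_6$ belong to the same space $H$. Let $G\subset GL(H)$ be the
identity component of the Zariski closure of the monodromy group. Let $W$ and $\tilde N$
be the preimages in $H$ of $\Vt$ and $N$, and put
$$
G_1:=\{\varphi\in GL(H)\mid\varphi|_{\tilde N}=\mathrm{id},\ \varphi(W)=W,\
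\varphi\text{ induces an element of }SO(\Vt)\}.
$$
This group is isomorphic to $\Hom(\Vt,\tau)\rtimes SO(\Vt)$. To the two expressions
(\ref{squares}) we attach
$$
v_\pm:=(r\pm r',\ pq'\pm qp',\ pp'\pm qq'),\qquad
\eta_\pm:=\frac{\det(v_\pm,\,x\partial_xv_\pm,\,y\partial_yv_\pm)}{F}\,\omega.
$$
The determinants are Laurent polynomials in $x,y$ over $K$. The forms $\eta_\pm$ are
regular on $U_b-(w=0)$ and anti-invariant, so they define linear forms on $H$.

\begin{Th}\label{main}
\begin{enumerate}[{\rm(i)}]
\item The period map has generic rank $6$.
\item The group $G$ contains $G_1$.
\item We have $\dim\Vt=10$, and $N$ is spanned by the images of
$\delta_1+\delta_2-\delta_5-\delta_6$ and $\delta_3+\delta_4-\delta_5-\delta_6$.
\item The space $W$ is the common kernel of $\eta_+$ and $\eta_-$. It has dimension $14$
and contains $T$.
\end{enumerate}
\end{Th}
We postpone the proof to Section \ref{proof}.

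\begin{Cor}\label{orbit}
\begin{enumerate}[{\rm(i)}]
\item The Zariski closure of $G_1T$ is the cone
$W_0:=\{\gamma\in W\mid(\gamma,\gamma)=0\}$.
\item If $\gamma\in W-\tau$, then none of the germs $C_k(\gamma)$ is zero.
\end{enumerate}
\end{Cor}
\begin{proof}
The group $SO_{10}$ is transitive on the non-zero isotropic vectors, so (i) follows from
(\ref{T}). The kernel of $\gamma\mapsto C_k(\gamma)$ is monodromy invariant, hence
$G_1$-invariant. If it contains an element of $W-\tau$, then it contains $W$. For $k=0$
this contradicts $C_0(T)>0$. For $k\neq0$, note that $\delta_1-\delta_2\in W$. The ratio
$h_k(o_1)/h_k(o_2)$ is transcendental over $K^\flat$ by Lemma \ref{exponent}, so
$C_k(\delta_1-\delta_2)\neq0$ by (\ref{leading}).
\end{proof}

\section{Relations among the coefficients}

\subsection{Mean anomalies}
Let $\mathcal A$ be the ring of holomorphic functions on $\mathcal P$ that are
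polynomials in $A$. Its field of fractions contains $K$.

\begin{Th}\label{mean}
The coefficients $C_k$ $(k\in\Z^2)$ are algebraically independent over the field of
fractions of $\mathcal A$. In particular, they are algebraically independent over the
algebraic closure of $K$.
\end{Th}
\begin{proof}
Suppose that $\Phi\bigl((C_k)_{k\in S}\bigr)=0$, where $S\subset\Z^2$ is finite and
$\Phi$ is a polynomial over $\mathcal A$. We may assume $0\in S=-S$. Consider the Zariski
closed set
$$
Z:=\bigl\{(\gamma_k)\in H^S\ \big|\ \Phi\bigl((C_k(\gamma_k))_{k\in S}\bigr)=0
\text{ as a germ}\bigr\}.
$$
It contains $(T,\dots,T)$. By analytic continuation it is stable under the diagonal
action of the monodromy, and hence of $G_1$. So it contains $(\gamma,\dots,\gamma)$ for
all $\gamma\in W_0$.

Step 1: We construct further symmetries of $Z$. Let $P$ be the span of the $\delta_j$.
Define $\Theta\in\operatorname{End}(P)$ by $\Theta\delta_1=\delta_1$,
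$\Theta\delta_2=-\delta_2$, and $\Theta\delta_j=0$ for $j\geq3$. Put
$\lambda_k:=m+n\sqrt2$. We claim that $Z\cap P^S$ is stable under
\begin{equation}\label{torus}
(\gamma_k)\mapsto\bigl(\exp(s\lambda_k\Theta)\gamma_k\bigr)\qquad(s\in\C).
\end{equation}

Take $(\gamma_k)\in Z\cap P^S$ and write $\gamma_k=\sum_j\gamma_{kj}\delta_j$. By
(\ref{series}), the coefficient of each power of $\sqrt\nu$ in $\Phi((C_k(\gamma_k)))$ is
a finite sum
\begin{equation}\label{sum}
\sum_{\alpha=(\alpha_{kj})}f_\alpha\exp(\phi_\alpha)\prod_{k,j}\gamma_{kj}^{\alpha_{kj}},
\qquad\phi_\alpha:=\sum_{k,j}\alpha_{kj}\Omega_k(o_j),
\end{equation}
where $f_\alpha$ does not depend on the $\gamma_{kj}$. When $A',\beta,\beta',\kappa,\kappa'$
are given general values, $f_\alpha$ and $\phi_\alpha$ become algebraic functions of $A$.
Exponentials of algebraic functions with distinct derivatives are linearly independent
over the algebraic functions (Liouville; differentiate a shortest relation). Hence, if we
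group the terms of (\ref{sum}) according to $\partial_A\phi_\alpha$, each group has sum
zero.

The map $k\mapsto\partial_A(\Omega_k(o_1)-\Omega_k(o_2))$ is additive, and it is
injective by Lemma \ref{exponent}. So there is a $\Q$-linear map
$\psi:K^\flat(\sqrt d,\sqrt{\tilde d})\to\C$ that sends this element to $\lambda_k$ for
every $k$. Put $\chi(f):=\psi(f-\sigma f)$. Then $\chi(\partial_A\Omega_k(o_j))$ equals
$\lambda_k$ for $j=1$, equals $-\lambda_k$ for $j=2$, and is zero for $j\geq3$. Thus
(\ref{torus}) multiplies the term $\alpha$ of (\ref{sum}) by
$\exp(s\chi(\partial_A\phi_\alpha))$. This factor is the same within each group, and the
claim follows.

Step 2: We combine the two kinds of symmetries. The vectors
$$
\xi_1=\frac{\delta_1-\delta_2}{\sqrt2},\quad
\xi_2=\frac{\delta_1+\dots+\delta_6}{\sqrt6},\quad
\xi_3=\frac{2\delta_1+2\delta_2-\delta_3-\delta_4-\delta_5-\delta_6}{\sqrt{12}}
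$$
are orthonormal for $-\frac12(\ ,\ )$, and their span $\Pi$ is stable under $\Theta$. By
Theorem \ref{main} (iii), we have $\xi_1,\xi_2\in W$ and $\xi_3\in\tilde N$. Choosing a
complement of $\tau$ in $W$ that contains $\xi_1$ and $\xi_2$, we see that every complex
rotation of $\Pi$ about $\xi_3$ extends to an element of $G_1$. In terms of the matrix
units $\epsilon_{jl}$, the generator of these rotations and the restriction of $\Theta$ are
$$
J=\epsilon_{21}-\epsilon_{12},\qquad
\Theta=\sqrt{\tfrac13}\,(\epsilon_{12}+\epsilon_{21})
+\sqrt{\tfrac23}\,(\epsilon_{13}+\epsilon_{31}).
$$
The two summands of $\Theta$ are eigenvectors of $(\operatorname{ad}J)^2$, with
eigenvalues $-4$ and $-1$. So the Lie algebra generated by $J$ and $\Theta$ contains
$\epsilon_{12}$, $\epsilon_{21}$ and $\epsilon_{13}+\epsilon_{31}$. Taking brackets gives
$\epsilon_{23}$ and $\epsilon_{32}$, and hence this algebra is $\mathfrak{sl}_3$.

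The stabilizer of $Z\cap\Pi^S$ in $GL(\Pi)^S$ is an algebraic group. Its Lie algebra
contains $(J)_{k\in S}$ and $(\lambda_k\Theta)_{k\in S}$, and both lie in
$$
\mathfrak g:=\{(X_k)\mid X_0\in\C J,\ X_k\in\mathfrak{sl}_3,\ X_{-k}=-{}^tX_k\}
\cong\C J\oplus\bigoplus_{(S-\{0\})/\pm}\mathfrak{sl}_3.
$$
We show that they generate $\mathfrak g$, by the argument of Goursat, Kolchin and Ribet
(\cite{Ko}, \cite{Ri}). The algebra they generate maps onto each factor
$\mathfrak{sl}_3$. Its image in the factors of $k$ and $k'\neq\pm k$ is either their
product or the graph of an automorphism. Such an automorphism would send $\lambda_k\Theta$
to $\lambda_{k'}\Theta$. This contradicts the invariance of the Killing form, because
$\operatorname{tr}\Theta^2=2$ and $\lambda_k^2\neq\lambda_{k'}^2$. By Ribet's lemma, a
subalgebra of a product of simple Lie algebras that maps onto every pair of factors is
the whole product. So the generated algebra maps onto $\bigoplus\mathfrak{sl}_3$. Its
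derived algebra is then $\bigoplus\mathfrak{sl}_3$, and it equals $\mathfrak g$.

Step 3: Put $v:=\xi_1+\ii\xi_2\in W_0-\tau$, so that $(v,\dots,v)\in Z$. The rotations
about $\xi_3$ multiply $v$ by arbitrary non-zero scalars. The group $SL_3$, acting by
$(\varphi,{}^t\varphi^{-1})$, is transitive on the pairs of non-zero orthogonal vectors
of $\Pi$. Since $v$ is isotropic, Step 2 gives $(s_kv)_{k\in S}\in Z$ for all
$s_k\in\C^\times$. That is, $\Phi\bigl((s_kC_k(v))_{k\in S}\bigr)=0$ for all $s_k$. No
$C_k(v)$ is zero, by Corollary \ref{orbit} (ii). Therefore $\Phi=0$.
\end{proof}

\begin{Rem}
The Bessel functions $J_l(me)$ and $J_l(ne')$ belong to $\mathcal A$. The coefficients of
the indirect part $-\mathbf r\cdot\mathbf r'/r'^3$ are polynomials in these over $K$. So
the theorem also holds for the complete disturbing function.
\end{Rem}

\subsection{Eccentric anomalies}
\begin{Th}\label{ecc}
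Let $K'$ be $K$ or a finite extension of $K$, and let $\mathcal E$ be the $K'$-span of
the $E_k$ $(k\in\Z^2)$. Then $\dim\mathcal E=14$. The ideal of polynomial relations over
$K'$ among the members of a basis of $\mathcal E$ is generated by one quadratic form, of
rank $10$. In particular, the $E_k$ generate a field of transcendence degree $13$ over
$K$.
\end{Th}
\begin{proof}
The surface $U_b$ is affine and $\omega$ has no zero on it. So the forms $x^my^n\omega$
span the anti-invariant part of its algebraic de Rham cohomology over $K$. This space has
dimension $16$, by Proposition \ref{exact} and the comparison theorem \cite{Gr}. Choose a
basis among these forms. For general $b$, their integrals are linear coordinates
$Y_1,\dots,Y_{16}$ on $H$, and the functions $Y_j(T)$ span $\mathcal E$.

In these coordinates, $\eta_+$ and $\eta_-$ are independent linear forms over $K$. The
intersection form on $V$ is dual to the cup product, which is defined over $K$ in de Rham
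cohomology. So $(\gamma,\gamma)$ is a quadratic form in the $Y_j$ over $K$, of rank $10$
on $W$. Let $\mathfrak I\subset K'[Y_1,\dots,Y_{16}]$ be the ideal generated by these
three forms. For general $b$, it specializes to the prime ideal of $W_0$.

Since $T\in W_0$, every element of $\mathfrak I$ is a relation among the $Y_j(T)$.
Conversely, let $\Phi$ be a relation. Its coefficients are fixed by a subgroup of finite
index in the fundamental group of a Zariski open subset of $B$. The Zariski closure of
the image of this subgroup contains $G$. Hence $\Phi$ vanishes on $W_0$ for general $b$,
by Corollary \ref{orbit} (i), and so $\Phi\in\mathfrak I$.
\end{proof}

\begin{Rem}
Explicitly, the two relations that lower Poincar\'e's number from $16$ to $14$ are
$$
\int_0^{2\pi}\!\!\int_0^{2\pi}
\frac{\det(v_\pm,\partial_uv_\pm,\partial_{u'}v_\pm)}{\Delta^3}\,du\,du'=0.
$$
\end{Rem}

\subsection{Closed forms}
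\begin{Def}\label{def-closed}
Consider a tower $K\subset K_0\subset\dots\subset K_l$ of differential fields of
meromorphic functions on a common domain, with the following properties.
\begin{enumerate}[(a)]
\item $K_0$ is generated over $K$ by finitely many algebraic functions and finitely many
functions $f(\phi_1,\dots,\phi_s)$, where $f$ is holonomic in $s\leq5$ variables and the
$\phi_j$ are algebraic over $K$.
\item Each $K_{j+1}$ is finite over $K_j$, or is generated by the entries of a solution
of an integrable linear differential system of rank at most $9$ over $K_j$.
\end{enumerate}
A function has a \emph{closed form} if it belongs to such a field $K_l$.
\end{Def}
Step (b) allows exponentials, logarithms and primitives. It also allows complete and
incomplete elliptic integrals, Bessel functions and Appell's functions, evaluated at
functions already constructed. Step (a) allows every ${}_pF_q$ with an algebraic argument.
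Theta functions of several variables are not among the allowed operations.

\begin{Th}\label{closed}
No coefficient $C_k$ has a closed form. In particular, the mutual potential $C_{00}$ of
two Gauss rings has none.
\end{Th}
\begin{proof}
We compare simple factors of differential Galois groups, as Singer does in \cite{Si}; see
\cite{PS} for Picard--Vessiot theory. Suppose $C_k\in K_l$. After shrinking the domain
and enlarging the tower, each step (b) is finite or is a Picard--Vessiot extension with
group contained in $GL_9$. By Fact \ref{holonomic}, $C_k$ lies in the Picard--Vessiot
extension $L$ of $K$ generated by the solutions of its differential equations. Put
$\mathcal G_j:=\operatorname{Gal}(LK_j/K_j)$.

Choose a finite \'etale cover $B'$ of a Zariski open subset of $B$, on which the
algebraic functions in (a) are regular and the differential equations of $C_k$ and of the
functions $f(\phi)$ have no singularity. For one function $f(\phi)$, let
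$\Gamma\subset\pi_1(B')$ be the normal subgroup that fixes all its branches. It contains
the fundamental groups of the components of the general fibres of $\phi$. If $\Gamma$
acted on $\Vt$ through a finite group, then the period map would have rank at most $5$,
by Fact \ref{hodge} (iii). This contradicts Theorem \ref{main} (i). Since $\Gamma$ is
normal and $\mathfrak{so}_{10}$ is simple, the Zariski closure of its image contains
$SO(\Vt)$. The same holds for the intersection $\Gamma_0$ of these finitely many
subgroups, because $\Gamma_0$ contains their iterated commutator.

Analytic continuation maps $\Gamma_0$ to $\mathcal G_0$. It preserves the space of
solutions $C_k(W)$, which has the quotient $\Vt$ by Corollary \ref{orbit} (ii). By Levi's
theorem, $\operatorname{Lie}\mathcal G_0$ contains a subalgebra
$\mathfrak s\cong\mathfrak{so}_{10}$ that preserves $C_k(W)$ and acts on this quotient in
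the standard way. Since $T\notin\tau$, we have $\mathfrak s\,C_k\neq0$.

Assume $\mathfrak s\subset\operatorname{Lie}\mathcal G_j$. Either $\mathcal G_{j+1}$ has
finite index in $\mathcal G_j$, or it is normal and $\mathcal G_j/\mathcal G_{j+1}$ is a
quotient of a subgroup of $GL_9$. In the second case, a non-zero image of $\mathfrak s$
in the quotient would lift to $\mathfrak{gl}_9$, by Levi's theorem. But
$\mathfrak{so}_{10}$ has no non-trivial representation of dimension less than $10$. Hence
$\mathfrak s\subset\operatorname{Lie}\mathcal G_{j+1}$. By induction
$\mathfrak s\subset\operatorname{Lie}\mathcal G_l$, which is impossible because
$\mathcal G_l$ fixes $C_k$.
\end{proof}

\begin{Rem}
For $C_{00}$, neither bound in Definition \ref{def-closed} can be raised. By homogeneity,
$a'C_{00}$ is a holonomic function of six variables. It is also obtained by quadratures
from the Gauss--Manin system of $\Vt$, which has rank $10$.
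\end{Rem}

\section{Proof of the monodromy theorem}\label{proof}
The proof of Theorem \ref{main} has four parts. We first compute the rank of the period
map. We then show that $\dim\Vt\geq10$ and that $G$ maps onto $SO(\Vt)$. Next we produce
the unipotent part of $G_1$. Finally, the forms $\eta_\pm$ give the upper bound on
$\dim\Vt$.

\subsection{The period map}
At a general point of $(\nu=0)$, we resolve the six nodes of the double cover. This gives
a second family of K3 surfaces, which we call the coplanar family.

\begin{Lem}\label{rank}
The period map has generic rank $4$ for the coplanar family, and generic rank $6$ on $B$.
\end{Lem}
\begin{proof}
In either family, let $b$ move along a connected manifold on which the period point is
constant. By Fact \ref{hodge} (i), the surfaces can be identified locally with a fixed
one. The boundary curves are rigid, so the divisors of $x$ and $y$ do not move. Hence
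$x$, $y$ and $\omega$ change only by constant factors, and so does $w$. The coefficients
of $x^2$ and $x^{-2}$ in $F$ remain equal, so the factor of $x$ is $1$ by continuity, and
likewise for $y$. Thus $F$ changes only by a scalar. Conversely, scaling $(A,A')$
multiplies $F$ by a scalar and does not change the period point. It remains to show that
$b\mapsto F$ has generic rank $5$ on $(\nu=0)$, and generic rank $7$ on $B$.

The node $o_5=(\beta,\beta')$ and the coefficients of $x^2$ and $y^2$ in $F_0$ locally
determine $\beta,\beta',A,A'$. The coefficient of $xy$ is
$-AA'(\beta'^2\kappa/\kappa'+\beta^2\kappa'/\kappa)$, and it locally determines
$\kappa/\kappa'$. The derivation
$\vartheta:=\kappa\partial_\kappa+\kappa'\partial_{\kappa'}$ annihilates $F_0$. So the
first rank is $5$.

The five independent derivatives of $F_0$ vanish at the nodes, since the nodes persist in
the coplanar family. We have $\partial_\nu F=-F_1$ and
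$\nu^{-1}\vartheta F=-\vartheta F_1$, where $\vartheta F_1$ equals $-2F_1\neq0$ at $o_5$
and $2F_1\neq0$ at $o_6$. These seven Laurent polynomials are therefore independent at
$\nu=0$, and hence for small $\nu\neq0$.
\end{proof}
This proves Theorem \ref{main} (i).

\subsection{The orthogonal part}
\begin{Lem}\label{kernel}
If $\gamma\in V$ and the germ $\int_\gamma\omega$ is zero, then $\gamma$ is a linear
combination of the images of $\delta_1+\delta_2-\delta_5-\delta_6$ and
$\delta_3+\delta_4-\delta_5-\delta_6$.
\end{Lem}
\begin{proof}
The span $P$ of the $\delta_j$ is non-degenerate, so it embeds in $V$ and
$V=P\oplus P^\perp$. Classes in $P^\perp$ are represented by cycles away from the nodes.
Their periods are holomorphic at $\nu=0$, and their values there give the period point of
the coplanar family. This point lies on a smooth quadric of dimension $4$ in
$\PP(P^\perp)\cong\PP^5$. By Lemma \ref{rank}, it covers an open subset of the quadric.
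Hence no non-zero class in $P^\perp$ has zero period.

The periods of $P$ are odd in $\sqrt\nu$, and those of $P^\perp$ are even. It follows
that $\gamma\in P$, and we conclude by (\ref{leading}) and Lemma \ref{pi}.
\end{proof}

By this lemma, the classes $\omega_b$ span a subspace of dimension at least $10$. In
particular $\dim\Vt\geq10$. They all lie in one eigenspace of the field $\mathbb E$, and
this eigenspace has dimension $\dim\Vt/[\mathbb E:\Q]\leq12/[\mathbb E:\Q]$. Hence
$\mathbb E=\Q$. Since the period map is not constant, Facts \ref{hodge} (ii) and (iii)
show that $G$ maps onto $SO(\Vt)$ and acts trivially on $N$.

\subsection{Transvections}
\begin{Lem}\label{transvection}
For each $j$ and each sign, the monodromy group contains a map
$\gamma\mapsto\gamma+f(\gamma)(\tau_j\pm\tau_{j+1})$, where $f$ is a linear form on $V$
that is not zero on $\Vt$.
\end{Lem}
\begin{proof}
Let $\nu$ turn around the value $\nu_j^\pm$ of Lemma \ref{branch}, the other parameters
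being general and fixed. The surface $X_b$ stays smooth at $\nu_j^\pm$. Only the curve
$\tilde D_j$ degenerates, into two components that are exchanged by $\iota$ and meet in a
node. One of them is given by $w=r\pm r'$ to leading order, so it meets $L_j^+$ and
$L_{j+1}^\pm$.

We use a special case of Pham's Picard--Lefschetz formula \cite{Ph}. Let
$\zeta\subset\tilde D_j$ be the vanishing circle, and let $\nabla$ be a disc bounded by
$\zeta$ in a small ball around the node. The variation of a class in
$H_2(X_b,\partial X_b)$ lies in the homology of this ball relative to $\tilde D_j$. So it
is determined by the variation of the boundary, which is given by the Dehn twist along
$\zeta$. By duality, the monodromy on $H_2(U_b)$ is
$$
\gamma\mapsto\gamma+\varepsilon\,(\gamma\cdot\nabla)\operatorname{tube}(\zeta),
\qquad\varepsilon\in\{1,-1\},
$$
where $\operatorname{tube}(\zeta)$ is the normal circle bundle of $\tilde D_j$ over
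$\zeta$.

The circle $\zeta$ cuts $\tilde D_j$ into two discs. One of them contains exactly two
crossing points of $\partial X_b$, lying on $L_j^+$ and $L_{j+1}^\pm$. The tube is
homologous to a signed sum of the tori around these two points. Thus the anti-invariant
parts of the tubes for $\nu_j^+$ and $\nu_j^-$ are non-zero multiples of
$\tau_j+\tau_{j+1}$ and $\tau_j-\tau_{j+1}$, in some order.

The union of this disc with $\nabla$ represents a class $\Lambda\in H_2(X_b,\Z)$, which
is the transport of a component of the degenerate curve. Since $\gamma$ avoids
$\partial X_b$, we have $\gamma\cdot\nabla=(\gamma,\Lambda)$ up to sign. Suppose that
$\Lambda$ is orthogonal to $\Vt$. Then $\Lambda$ and $\iota\Lambda$ are algebraic classes
on the nearby surfaces, with square $-2$ and positive degree. Both are effective, by the
Riemann--Roch theorem. Their sum is the class of the irreducible $(-2)$-curve
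$\tilde D_j$, which is the only effective divisor in its class. This is a contradiction.
\end{proof}

The group $G$ acts trivially on $\tau$ and $N$. The kernel of $G\to SO(\Vt)$ is therefore
an $SO(\Vt)$-submodule of
$$
\Hom(V,\tau)=\Hom(\Vt,\tau)\oplus\Hom(N,\tau).
$$
It is the sum of its intersections with the two summands, and the first of these is
$\Hom(\Vt,\tau')$ for some subspace $\tau'\subset\tau$. The maps in Lemma
\ref{transvection} are unipotent, so they lie in $G$, and they show that $\tau'=\tau$.
Now $G/\Hom(\Vt,\tau)$ is a subgroup of $SO(\Vt)\times\Hom(N,\tau)$ that maps onto the
first factor. Its derived group is $SO(\Vt)$. Hence $G\supset G_1$, which is Theorem
\ref{main} (ii).

\subsection{Two invariant classes}
By (\ref{squares}), the formula
$$
\Psi_\pm:=\frac1w\bigl(r\pm r',\ \ii\sqrt\mu\,(pq'\pm qp'),\ \ii\sqrt\nu\,(pp'\pm qq')\bigr)
$$
defines a map from a fourfold unramified cover of $U_b-(w=0)$ to the complex sphere
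$X_1^2+X_2^2+X_3^2=1$. The pull-back of the area form is $-\sqrt{\mu\nu}\,\eta_\pm$. So
the class of $\sqrt{\mu\nu}\,\eta_\pm$ is locally constant in $b$, and the monodromy
changes it at most by a sign. It is therefore fixed by $G_1$. The vectors
$\varphi\gamma-\gamma$ with $\varphi\in G_1$ and $\gamma\in H$ span $W$, so $\eta_\pm$
vanishes on $W$.

We evaluate these classes on the torus $T$ of a pair of disjoint real orbits with
$0<\nu<1$. On this torus $p=\sqrt r\exp(\ii\theta/2)$ and $q=\bar p$, where $\theta$ is
the angle measured from the node. The image of $\Psi_+$ lies in the contractible set
$X_1\geq1$, $X_2,X_3\in\ii\R$ of the sphere. Hence $\eta_+(T)=0$ for every such pair. The
other map is
$$
\Psi_-=\frac1\Delta\Bigl(r-r',\ -2\sqrt{\mu rr'}\sin\frac{\theta-\theta'}2,\
-2\sqrt{\nu rr'}\sin\frac{\theta+\theta'}2\Bigr),
$$
and it takes values in the real sphere. In the domain (\ref{domain}) its image lies in a
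hemisphere, so $\eta_-(T)=0$ there.

Now take linked orbits, with $r>r'$ at $\theta=\theta'=0$ and $r<r'$ at
$\theta=\theta'=\pi$. They form a non-empty open set of real elements, so we can choose
them in $B$. The preimages of $(1,0,0)$ under $\Psi_-$ are regular points, and they lie
over a single point of $T^+$. The deck transformations act on the sphere by rotations, so
the local degrees all agree. Hence $\eta_-$ does not vanish on this torus, whereas
$\eta_+$ does.

The substitution $(A',\kappa')\mapsto(-A',-\kappa')$ preserves $F$ and sends $(p',q')$ to
$(p',-q')$. It exchanges $\eta_+$ and $\eta_-$ up to sign, so the class of $\eta_+$ is not
zero either. Thus $\eta_+$ and $\eta_-$ are linearly independent.

It follows that $\dim W\leq14$. We already know that $\dim W=4+\dim\Vt\geq14$. Hence $W$
is the common kernel of $\eta_+$ and $\eta_-$, and it contains the torus $T$ of the base
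point. This is Theorem \ref{main} (iv). Finally, $\dim\Vt=10$ and $\dim N=2$, and Lemma
\ref{kernel} gives (iii). \qed

\appendix
\section{The branch curve}
Here we prove the properties of $\Sigma$ that were used above.

\begin{Lem}\label{branch}
Fix $A'$ and general values of $\beta,\beta',\kappa,\kappa'$.
\begin{enumerate}[{\rm(i)}]
\item If $\nu\neq0,1$, then $\Sigma\cap(\C^\times)^2$ is smooth for all but finitely many
$A$.
\item The curve $\Sigma$ meets $D_j$ in two distinct points unless $\nu$ takes one of two
values $\nu_j^+,\nu_j^-$. These eight values are distinct, differ from $0$ and $1$, and
do not depend on $A$.
\item Along $D_j$, the leading part of $F$ is a binary quadratic form. Its discriminant
has a simple zero at $\nu=\nu_j^\pm$, where the form equals the leading part of
$(r\pm r')^2$. For this $\nu$ and general $A$, the curve $\Sigma$ is smooth.
\end{enumerate}
\end{Lem}
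\begin{proof}
By (\ref{squares}), we have $F=(r\pm r')^2-f_\pm f_\pm^*$, where
$$
f_\pm:=\sqrt\mu\,(pq'\pm qp')+\ii\sqrt\nu\,(pp'\pm qq'),
$$
and $f_\pm^*$ is obtained by changing the sign of $\sqrt\nu$. These four bilinear forms
have determinant $\mp1$. For $\nu\neq0,1$, their zero sets are the graphs of four distinct
M\"obius transformations.

(i) Write $F=a_2A^2+a_1A+a_0$, so that $a_2=(r/A)^2$ and $a_0=r'^2$. The discriminant is
$f_+f_+^*f_-f_-^*/A^2$. At a point with $r=r'=0$, exactly one of $pp',pq',qp',qq'$ is
non-zero, so $F\neq0$ there. Hence $a_2\neq0$ at every singular point of the surface
$(F=0)$ in the torus with coordinates $(x,y,A)$. Such a point lies over an intersection of
two of the four graphs, so there are only finitely many of them. Generic smoothness of the
projection to $A$ gives (i).

(ii) Let $x_1=x^{\pm1}$ and $y_1=y^{\pm1}$ be the coordinates that vanish at the point
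under $D_j$. At this point $t$ is $-\kappa/\beta$ or $-\kappa\beta$, and similarly for
$t'$. We can write
$$
f_\pm=\sqrt{\frac{AA'}{x_1y_1}}\,(c_0+c_1x_1+c_2y_1+c_3x_1y_1),\qquad c_0c_3-c_1c_2\neq0,
$$
with coefficients independent of $A$. Let $c_0^*$ be the constant coefficient of
$f_\pm^*$. The leading part of $F$ along $D_j$ is
$$
\Bigl(\frac{A\beta}{x_1}\pm\frac{A'\beta'}{y_1}\Bigr)^2-\frac{AA'c_0c_0^*}{x_1y_1}.
$$
It has a double root exactly when $c_0c_0^*=0$ for one of the two signs. The product
$c_0c_0^*$ is a non-zero multiple of $\mu(t\pm t')^2+\nu(tt'\pm1)^2$. It is linear in
$\nu$ and vanishes at
$$
\nu_j^\pm=-\frac{(t\pm t')^2}{(t^2-1)(t'^2-1)}.
$$
The two values of $t$ and the two values of $t'$ are general, so (ii) follows. This also
proves the statement on the discriminant in (iii).

(iii) It remains to check smoothness at the point of tangency. At $\nu=\nu_j^\pm$ exactly
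one of $c_0,c_0^*$ vanishes, since $t\pm t'\neq0$. Say $c_0=0$, so that $c_1c_2\neq0$.
With $y_1=sx_1$, a local equation of $\Sigma$ near $D_j=(x_1=0)$ is
$$
x_1^2F=\bigl(x_1(r\pm r')\bigr)^2-\frac{AA'c_0^*(c_1+c_2s)}{s}\,x_1+O(x_1^2).
$$
At the point $x_1=0$, $s=\mp A'\beta'/(A\beta)$, the first term vanishes to second order,
and $c_1+c_2s\neq0$ for general $A$. So $\Sigma$ is smooth there. By (i) and (ii), it is
smooth at all other points.
\end{proof}

\begin{thebibliography}{TTK}
\bibitem[An]{An} Y. Andr\'e, Mumford--Tate groups of mixed Hodge structures and the
theorem of the fixed part, \emph{Compositio Math.} \textbf{82} (1992), 1--24.
\bibitem[De]{De} P. Deligne, La conjecture de Weil pour les surfaces K3,
\emph{Invent. Math.} \textbf{15} (1972), 206--226.
\bibitem[Ga]{Gauss} C. F. Gauss, Determinatio attractionis, quam in punctum quodvis
positionis datae exerceret planeta\dots\ (1818), \emph{Werke} III, 331--355.
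\bibitem[Gr]{Gr} A. Grothendieck, On the de Rham cohomology of algebraic varieties,
\emph{Publ. Math. IH\'ES} \textbf{29} (1966), 95--103.
\bibitem[Hu]{Huy} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University
Press, 2016.
\bibitem[Ko]{Ko} E. R. Kolchin, Algebraic groups and algebraic dependence,
\emph{Amer. J. Math.} \textbf{90} (1968), 1151--1164.
\bibitem[LB]{LB} J. Laskar and G. Bou\'e, Explicit expansion of the three-body disturbing
function for arbitrary eccentricities and inclinations, \emph{Astron. Astrophys.}
\textbf{522} (2010), A60; arXiv:1008.2947.
\bibitem[Ph]{Ph} F. Pham, Formules de Picard--Lefschetz g\'en\'eralis\'ees et
ramification des int\'egrales, \emph{Bull. Soc. Math. France} \textbf{93} (1965),
333--367.
\bibitem[P1]{P1} H. Poincar\'e, Sur les p\'eriodes des int\'egrales doubles et le
d\'eveloppement de la fonction perturbatrice, \emph{J. Math. Pures Appl.} (5) \textbf{3}
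(1897), 203--276.
\bibitem[P2]{P2} H. Poincar\'e, \emph{Le\c{c}ons de m\'ecanique c\'eleste}, tome II,
1re partie: D\'eveloppement de la fonction perturbatrice, Gauthier-Villars, Paris, 1907.
\bibitem[PS]{PS} M. van der Put and M. F. Singer, \emph{Galois theory of linear
differential equations}, Springer, 2003.
\bibitem[Ri]{Ri} K. A. Ribet, Galois action on division points of abelian varieties with
real multiplications, \emph{Amer. J. Math.} \textbf{98} (1976), 751--804.
\bibitem[Si]{Si} M. F. Singer, Solving homogeneous linear differential equations in terms
of second order linear differential equations, \emph{Amer. J. Math.} \textbf{107} (1985),
663--696.
\bibitem[TTK]{TTK} J. R. Touma, S. Tremaine and M. V. Kazandjian, Gauss's method for
secular dynamics, softened, \emph{Mon. Not. R. Astron. Soc.} \textbf{394} (2009),
1085--1108; arXiv:0811.2812.
\bibitem[Za]{Z} Yu. G. Zarhin, Hodge groups of K3 surfaces, \emph{J. Reine Angew. Math.}
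\textbf{341} (1983), 193--220.
\end{thebibliography}

\end{document}
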